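\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bs}[1]{\dot B^{-#1}_{2,\infty}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wt}{\langle\xi\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\TT}{\mathbb T}
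\newcommand{\ff}{\mathsf f}

\begin{document}
\title[Classification of decay rates for the BNSP system]{Sharp classification of decay rates for the compressible bipolar Navier--Stokes--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the 3D compressible bipolar Navier--Stokes--Poisson (BNSP) system, with no relation imposed between the viscosities or the pressures of the two fluids. We split the solution into an acoustic part, a plasma part and two vortical parts, and prove three results. First, for $0<s\le\frac32$, each part is $O(t^{-s/2})$ in $L^2$ if and only if its own initial value lies in $\Bs{s}$, however slowly the other parts decay. The corresponding bounds then hold for derivatives up to the highest order. Second, we give necessary and sufficient conditions for matching lower bounds. Third, we find exactly where this decoupling ends. For the plasma and vortical parts it ends at the rate $t^{-3/4}$. For the acoustic part it ends at $t^{-3/4-\min\{s_0,1\}/2}$ when the full data lie in $\Bs{s_0}$, with a logarithm if $s_0=1$. The decay results need no smallness: they hold for every global solution that stays bounded in $H^l$, $l\ge3$, and away from vacuum.
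\end{abstract}

\maketitle

\section{Introduction}

A viscous plasma of ions with charge $Z>0$ and electrons, interacting through their electrostatic field, is described by the bipolar Navier--Stokes--Poisson (BNSP) system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho_i+\dv m_i=0,\\
&\partial_tm_i+\dv(m_i\otimes u_i)+\nabla P_i(\rho_i)=L_iu_i+e_i\rho_i\nabla\phi,\qquad i=1,2,\\
&\Delta\phi=Z\rho_1-\rho_2,
\end{aligned}\right.
\end{equation}
for $x\in\R^3$ and $t>0$. Here $m_i=\rho_iu_i$, $e_1=Z$, $e_2=-1$ and $L_i=\mu_i\Delta+\nu_i\nabla\dv$. The pressures are smooth with $P_i'>0$, and the viscosities satisfy the parabolicity conditions $\mu_i>0$, $\mu_i+\nu_i>0$. The equilibrium densities are $\bar\rho_1=1/Z$ and $\bar\rho_2=1$. We put
\[
\varrho_i=\rho_i-\bar\rho_i,\qquad E=\nabla\phi,\qquad U=(\varrho_1,m_1,\varrho_2,m_2,E),\qquad U|_{t=0}=U_0,
\]
and always assume that $U_0$ satisfies the Poisson equation.

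For the unipolar system, Li--Matsumura--Zhang \cite{LMZ} found that the field slows the $L^2$ decay of the momentum to $t^{-1/4}$. Wang \cite{W} treated data in $\dot H^{-s}$ for $0\le s<\frac32$; see also \cite{Shi}, and \cite{XZ} for the optimality of these rates. For the compressible Navier--Stokes equations, Brandolese--Shou--Xu--Zhang \cite{BSXZ} characterized the upper and lower bounds for a small solution, taken as a whole, by the low frequencies of its data. Their work extends the incompressible theory of Schonbek \cite{Sch}, Wiegner \cite{Wi} and Brandolese \cite{Br}.

Less is known for \eqref{sys}, because the electric force on a single fluid is not a divergence. For equal viscosities, Li--Yang--Zou \cite{LYZ} obtained optimal rates and observed that the field acts differently on the total quantities and on the individual momenta. Wu--Wang \cite{WW1,WW2} proved pointwise estimates for small localized data. For unequal viscosities, Wu--Zhang--Zhang \cite{WZZ} obtained the rate $t^{-(s+k)/2}$ for derivatives of order $k\le l-1$, when $U_0$ is small in $H^l$ and in a Sobolev or Besov space of order $-s$ with $\frac12\le s\le\frac32$. The work closest to ours is that of Chen--Wu--Zhang \cite{CWZ}. They assume that $U_0$ is small in $H^l$, that $(\varrho_{i0},m_{i0})$ is small in $L^1$, and that $E_0$ is small in $L^p$ with $1\le p\le\frac32$. They prove
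\begin{equation}\label{cwz}
\|\nabla^k(\varrho_1,\varrho_2)\|_{L^2}\lesssim t^{-\frac34-\frac k2},\qquad
\|\nabla^k(m_1,m_2,E)\|_{L^2}\lesssim t^{-\frac32(\frac1p-\frac12)-\frac k2},\qquad 0\le k\le l,
\end{equation}
and they state lower bounds for special data when $p=1$.

In \eqref{cwz}, different components have different rates. The purpose of this paper is to decide which part of the data determines the rate of which part of the solution, and at what point the nonlinear coupling takes over.

We first fix notation. We write $\|\cdot\|$ for the $L^2(\R^3)$ norm, $\widehat G=\mathfrak F[G]=\int e^{-\ii x\cdot\xi}G\,dx$, $r=|\xi|$ and $\theta=\xi/r$. Let $\mathbb Q=\nabla\Delta^{-1}\dv$ and $\mathbb P=\mathbb I-\mathbb Q$. The symbol $\approx$ means both $\lesssim$ and $\gtrsim$. Decay estimates are meant for large $t$, and their constants may depend on the solution. For a function $w$ of $\xi$ set
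\[
\cN_t(w)=\|w\|_{L^2(|\xi|\le t^{-1/2})}.
\]
For $G\in L^2$ and $s>0$, the condition $G\in\Bs{s}$ is equivalent to $\cN_t(\widehat G)\lesssim t^{-s/2}$. Put $p_i=P_i'(\bar\rho_i)$, $\omega=\sqrt{1+Z}$, and
\[
\varrho=\varrho_1+\varrho_2,\quad m=m_1+m_2,\quad j=Zm_1-m_2,\quad
\widetilde E=E-\frac{Z(p_1-p_2)}{\omega^4}\nabla(1-\Delta)^{-1}\varrho .
\]
The last correction removes the field carried by a sound wave. The \emph{acoustic}, \emph{plasma} and \emph{vortical parts} of $U$ are
\[
A=(\varrho,\mathbb Qm),\qquad B=(\widetilde E,\mathbb Qj),\qquad V_1=\mathbb Pm_1,\qquad V_2=\mathbb Pm_2 .
\]
Together they determine $U$. The exchange of momentum between the two fluids is measured by
\[
J(t)=\int_{\R^3}\varrho E\,dx .
\]
Fix an integer $l\ge3$. A \emph{regular solution} is a solution with $U\in C([0,\infty);H^l)$ and $u_i\in L^2_{\rm loc}([0,\infty);H^{l+1})$ such that $\sup_t\|U(t)\|_{H^l}<\infty$ and $\inf_{x,t}\rho_i>0$.

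\begin{theorem}\label{main}
$\bullet$ \textbf{Global existence.} There is a constant $C_*$ with the following property. If $U_0\in H^l$, $M\ge1$, $\|U_0\|\le M$ and $\|\nabla^2U_0\|\le e^{-C_*M^4}$, then \eqref{sys} has a unique regular solution.

In the next two items, $U$ is any regular solution, $X$ is any one of $A,B,V_1,V_2$, and $0\le k\le l$.

\smallskip\noindent
$\bullet$ \textbf{Upper decay rates.} One always has $\|\nabla^kU(t)\|=o(t^{-k/2})$. For $0<s\le\frac32$,
\begin{equation}\label{up}
X_0\in\Bs{s}\quad\Longleftrightarrow\quad\|X(t)\|\lesssim t^{-\frac s2}\quad\Longrightarrow\quad\|\nabla^kX(t)\|\lesssim t^{-\frac{s+k}2}.
\end{equation}
Suppose in addition that
\begin{equation}\label{s0}
U_0\in\Bs{s_0}\ \text{ with }0<s_0\le\tfrac32,\qquad\text{and put}\quad s_*=\tfrac32+\min\{s_0,1\}.
\end{equation}
Then \eqref{up} holds for $X=A$ and all $0<s\le s_*$, unless $(s_0,s)=(1,\frac52)$. In that case $A_0\in\Bs{5/2}$ implies $\|\nabla^kA(t)\|\lesssim t^{-\frac54-\frac k2}\log t$.

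\smallskip\noindent
$\bullet$ \textbf{Lower decay rates.} For $0<s<\frac32$,
\begin{equation}\label{low}
\cN_t(\widehat X_0)\approx t^{-\frac s2}\quad\Longleftrightarrow\quad\|X(t)\|\approx t^{-\frac s2}\quad\Longrightarrow\quad\|\nabla^kX(t)\|\approx t^{-\frac{s+k}2}.
\end{equation}
For $X=A$ this also holds when $s=\frac32$, and for all $0<s<s_*$ under \eqref{s0}. If $X\ne A$ and $X_0\in\Bs{3/2}$, then \eqref{low} holds for $s=\frac32$ with $\widehat X_0$ replaced by
\begin{equation}\label{ren}
\begin{aligned}
\widehat B_0^{\,*}&=\widehat B_0+Z\,\theta\otimes\theta\int_0^\infty\Big(\frac{\sin\omega t}\omega J(t),\ \cos(\omega t)J(t)\Big)dt,\\
\widehat V_{i0}^{\,*}&=\widehat V_{i0}+(-1)^{i-1}\frac Z{\omega^2}(\mathbb I-\theta\otimes\theta)\int_0^\infty J(t)\,dt,
\end{aligned}
\end{equation}
respectively, and the improper integral corresponding to $X$ converges.

\smallskip\noindent
$\bullet$ \textbf{Sharpness of the ranges.} The following occur for data arbitrarily small in $H^l$.
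\begin{enumerate}
\item[(i)] $\widehat U_0\in C_c^\infty(\R^3\setminus\{0\})$, while $\|B\|\approx\|V_1\|\approx\|V_2\|\approx t^{-3/4}$ and $\|A\|\approx t^{-5/4}$.
\item[(ii)] Given $0<s_0\le1$, any prescribed one of $B_0,V_{10},V_{20}$ lies in $\Bs{s_0}$ and the other three parts of $U_0$ vanish, while $\|A\|\approx t^{-\frac34-\frac{s_0}2}$ if $s_0<1$ and $\|A\|\approx t^{-\frac54}\log t$ if $s_0=1$.
\end{enumerate}
\end{theorem}

In the setting of \cite{CWZ} we obtain the following statement in the original variables.

\begin{Corollary}\label{cor}
Let $U$ be a regular solution with $\varrho_{i0},m_{i0}\in L^1$ for $i=1,2$, and let $0\le k\le l$.
\begin{enumerate}
\item[(a)] For each $i$, $\|\nabla^k\varrho_i\|\lesssim t^{-\frac34-\frac k2}$. The reverse inequality holds if and only if
\[
\Big(\int\varrho_{10}\,dx,\ \int\varrho_{20}\,dx,\ \int(m_{10}+m_{20})\,dx\Big)\ne0 .
\]
\item[(b)] If $E_0\in L^p$ with $1<p\le\frac32$, then $\|\nabla^k(m_1,m_2,E)\|=o\big(t^{-\frac32(\frac1p-\frac12)-\frac k2}\big)$.
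\item[(c)] If $E_0\in L^1$, then $\|\nabla^k(m_1,m_2,E)\|\lesssim t^{-\frac34-\frac k2}$. The reverse inequality holds for $E$ if and only if
\[
\mathbf j:=\int j_0\,dx+Z\int_0^\infty e^{-\ii\omega t}J(t)\,dt\ne0,
\]
and in that case it also holds for each of $m_1$ and $m_2$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
Suppose that $A_0,B_0,V_{10},V_{20}$ lie in the spaces $\Bs{s}$ with arbitrary positive indices $s_A,s_B,s_1,s_2$. By Theorem \ref{main}, the best bounds $t^{-s/2}$ valid for this class of data are given by
\[
A:\ s=\min\{s_A,\tfrac32+s_B,\tfrac32+s_1,\tfrac32+s_2,\tfrac52\},\qquad B:\ s=\min\{s_B,\tfrac32\},\qquad V_i:\ s=\min\{s_i,\tfrac32\}.
\]
A factor $\log t$ is needed for $A$ exactly when $s_A\ge\frac52$ and $\min\{s_B,s_1,s_2\}=1$.
\end{Remark}

\begin{Remark}
Compared with \cite{WZZ,CWZ}, we remove the restriction $s\ge\frac12$ (that is, $p\le\frac32$) and the smallness assumptions, and we obtain necessary conditions. Compared with the characterization in \cite{BSXZ}, the equivalences \eqref{up} and \eqref{low} hold for each part separately. For instance, $A_0\in\Bs{3/2}$ alone gives $\|\varrho\|\lesssim t^{-3/4}$, even if the field and the vortical parts have no algebraic decay. For general large data, regularity is a hypothesis, and we do not prove it. For the compressible Navier--Stokes equations, conditional results on large solutions are in \cite{HHW}, and data of large energy are treated in \cite{NWZ}.
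\end{Remark}

\begin{Remark}
By Corollary \ref{cor}(b), the second rate in \eqref{cwz} is not attained by any single solution when $p>1$. For $p=1$, the lower bound in the April 2021 version of \cite{CWZ} assumes that $m_{20}\in L^1$, and that $\theta\times\widehat m_{20}=0$ and $|\theta\cdot\widehat m_{20}|\ge c>0$ near $\xi=0$. These conditions are incompatible, because the first two force $\widehat m_{20}(\xi)\to0$ as $\xi\to0$. Corollary \ref{cor} provides a replacement. For data of size $\delta\ll1$ in $H^l\cap L^1$, Lemma \ref{small} gives $|\mathbf j-\int j_0\,dx|\le C\delta^2$. Hence the lower bounds hold for all of $\varrho_1,m_1,\varrho_2,m_2,E$ if, for example, $\int m_{10}\,dx=0$ and $|\int m_{20}\,dx|\ge\delta^{3/2}$.
\end{Remark}

We now outline the proof. The only nonlinear term without a derivative is $\varrho E$. It acts on the plasma part as a potential. The parabolic bound for this potential is $\|\varrho\|_{L^\infty}\lesssim t^{-3/4-s/2}$, which is critical at $s=\frac12$. To go below this value, and to separate the four parts, we use their different time frequencies $\pm\sigma|\xi|$, $\pm\omega$ and $0$, where $\sigma$ is the sound speed.

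First, we remove the main part of $\varrho E$ by a normal form. The method is due to Shatah \cite{Sh}, and the transformation is of the kind used for the Zakharov system \cite{GN}. It leads to Lyapunov inequalities of the type introduced by Guo--Wang \cite{GW}. These give global existence and the decay of derivatives from finite energy alone.

Second, further normal forms reduce each quadratic term in the equation for a given part to one of two types. Either it contains that part as a factor, or it carries two derivatives. One cubic term remains critical, and we control it by a square function bound for the linear sound wave. This proves \eqref{up}.

Third, the acoustic part is forced by the divergence of a stress tensor, as in Lighthill's theory of aerodynamic sound \cite{L}. At frequency $t^{-1/2}$, only the forcing up to times of order $\sqrt t$ is effective. This produces the exponent $s_*$.

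Finally, we identify the asymptotic profiles. They give the lower bounds and the examples.

\section{Reformulation of the Problem}

\noindent\textbf{2.1 Perturbation Equations}

Let $q=Z\varrho_1-\varrho_2=\dv E$. Then $\omega^2\varrho_1=\varrho+q$ and $\omega^2\varrho_2=Z\varrho-q$, and $qE=\dv(E\otimes E-\frac12|E|^2\mathbb I)$. Thus \eqref{sys} becomes
\begin{equation}\label{mom}
\left\{\begin{aligned}
&\partial_t\varrho_i+\dv m_i=0,\qquad \partial_tE+\mathbb Qj=0,\\
&\partial_tm_i+p_i\nabla\varrho_i-e_i\bar\rho_iE-\bar\rho_i^{-1}L_im_i
=(-1)^{i-1}\frac Z{\omega^2}\varrho E-\dv\TT_i-\bar\rho_i^{-1}L_i(\varrho_iu_i),
\end{aligned}\right.
\end{equation}
where
\[
\TT_i=m_i\otimes u_i+\big(P_i(\rho_i)-P_i(\bar\rho_i)-p_i\varrho_i\big)\mathbb I-\frac{|e_i|}{\omega^2}\Big(E\otimes E-\frac{|E|^2}2\mathbb I\Big).
\]
We set $\TT=\TT_1+\TT_2$ and $\TT'=Z\TT_1-\TT_2$. We call a smooth function \emph{quadratic} if it vanishes at the origin together with its first derivatives. Thus $\varrho E$, $\TT_i$ and $\varrho_iu_i$ are quadratic functions of $U$.

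We also use $u=(u_1,u_2)$ and $W=(\varrho_1,u_1,\varrho_2,u_2,E)$. In these variables,
\begin{equation}\label{vel}
\left\{\begin{aligned}
&\partial_t\varrho_i+\bar\rho_i\dv u_i=-\dv(\varrho_iu_i),\qquad
\partial_tE+\mathbb Q(u_1-u_2)=-\mathbb Q\textstyle\sum_ie_i\varrho_iu_i,\\
&\partial_tu_i+\frac{p_i}{\bar\rho_i}\nabla\varrho_i-e_iE-\bar\rho_i^{-1}L_iu_i
=N_i^u:=-u_i\cdot\nabla u_i-\nabla\pi_i(\varrho_i)+\varphi_i(\varrho_i)L_iu_i ,
\end{aligned}\right.
\end{equation}
where $\pi_i$ is quadratic and $\varphi_i(\varrho_i)=\rho_i^{-1}-\bar\rho_i^{-1}$.

\medskip
\noindent\textbf{2.2 Spectral Analysis}

Let $(\mathsf m,\mathsf e,\mathsf j)=(\theta\cdot\widehat m,\theta\cdot\mathfrak F[\widetilde E],\theta\cdot\widehat j)$, and define
\[
a^0_\pm=\widehat\varrho\mp\sigma^{-1}\mathsf m,\qquad b^0_\pm=\mathsf j\mp\ii\omega\mathsf e .
\]
With $\bar\nu_i=(\mu_i+\nu_i)/\bar\rho_i$, the following constants are positive:
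\[
\sigma=\frac{\sqrt{p_1+Zp_2}}{\omega},\qquad\beta=\frac{Zp_1+p_2}{2\omega^3},\qquad
\kappa_a=\frac{\bar\nu_1+Z\bar\nu_2}{2\omega^2},\qquad\kappa_b=\frac{Z\bar\nu_1+\bar\nu_2}{2\omega^2}.
\]

\begin{lemma}\label{spec}
There are $r_0\in(0,1]$ and a linear change of variables, analytic in $r\in[0,r_0]$, of the form
\[
a=a^0+O(r)a^0+O(r^2)b^0,\qquad b=b^0+O(r^2)(a^0,b^0),
\]
which diagonalizes the curl--free part of the linearization of \eqref{mom}. The eigenvalues belonging to $a_\pm$ and $b_\pm$ are analytic in $r$, and
\[
\lambda^a_\pm=\pm\ii\sigma r-\kappa_ar^2+O(r^3),\qquad\lambda^b_\pm=\pm\ii(\omega+\beta r^2)-\kappa_br^2+O(r^3).
\]
\end{lemma}

\begin{proof}
The linearized equations have coefficients analytic in $r$. Up to terms $O(r^3)$ they read
\begin{align*}
\partial_t\widehat\varrho&=-\ii r\mathsf m,&\partial_t\mathsf m&=-\ii\sigma^2r\widehat\varrho-2\kappa_ar^2\mathsf m+O(r^2)(\mathsf e,\mathsf j),\\
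\partial_t\mathsf e&=-\mathsf j+O(r^2)\mathsf m,&\partial_t\mathsf j&=(\omega^2+2\omega\beta r^2)\mathsf e-2\kappa_br^2\mathsf j+O(r^2)\mathsf m .
\end{align*}
In the variables $(a^0,b^0)$ the matrix is $\mathbb D(r)+O(r^2)$, with $\mathbb D(r)=\operatorname{diag}(\ii\sigma r,-\ii\sigma r,\ii\omega,-\ii\omega)$. Its diagonal entries have the stated expansions.

The Riesz projectors for the spectrum near $0$, $\ii\omega$ and $-\ii\omega$ are analytic, and they differ from the coordinate projectors by $O(r^2)$. Hence an analytic conjugation by $\mathbb I+r^2\mathbb K(r)$ makes the matrix block diagonal. It changes the matrix by $r^2[\mathbb D(0),\mathbb K(0)]+O(r^3)$, and this commutator has zero diagonal blocks. The remaining $2\times2$ block, divided by $r$, has the distinct eigenvalues $\pm\ii\sigma$ at $r=0$. The same argument diagonalizes it by a matrix $\mathbb I+O(r)$.
\end{proof}

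We fix $r_0$ small and put $\Omega=\{r\le r_0\}$, $G^L=\mathfrak F^{-1}[1_\Omega\widehat G]$ and $G^H=G-G^L$. Let $v_i=\widehat V_i$, which has the eigenvalue $-\mu_ir^2/\bar\rho_i$. The \emph{amplitudes} $a,b,v_1,v_2$ are extended by zero outside $\Omega$. We write $w$ for the amplitude that corresponds to the part $X$, and $\lambda$ for the diagonal matrix of its eigenvalues. The real parts of these eigenvalues are $\approx-r^2$. We shall use the majorants
\[
f=1_\Omega|\widehat U|,\qquad\psi=|a|/r,\qquad
\Gamma=f*f+1_\Omega\big|\mathfrak F[(\varrho E,\TT_1,\TT_2,\varrho_1u_1,\varrho_2u_2)]\big| .
\]
Note that $\Gamma\lesssim\|U\|^2$. By Lemma \ref{spec}, on $\Omega$,
\begin{equation}\label{wX}
f\approx|(a,b,v_1,v_2)|,\qquad|w|\lesssim|\widehat X|+r^2f,\qquad|\widehat X|\lesssim|w|+r^2f .
\end{equation}
The system \eqref{mom} gives $\partial_tw=\lambda w+N_w$ on $\Omega$, where
\begin{equation}\label{N}
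\begin{aligned}
N_{a_\pm}&=\pm\ii\sigma^{-1}r\,\theta\cdot\widehat\TT\theta+O(r^2\Gamma),\\
N_{b_\pm}&=Z\theta\cdot\widehat{\varrho E}-\ii r\,\theta\cdot\widehat{\TT'}\theta+O(r^2\Gamma),\\
N_{v_i}&=(-1)^{i-1}Z\omega^{-2}(\mathbb I-\theta\otimes\theta)\widehat{\varrho E}+O(r\Gamma).
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{2.3 Normal Form for the Electric Force}

On $\Omega$ we have $\widehat\varrho=\frac12(a_++a_-)+O(rf)$ and $\widehat E=\frac\ii{2\omega}(b_+-b_-)\theta+O(rf)$. So the main part of $N_{b_\pm}$ is $\cB[a,b]$, where for $y=(y_+,y_-)$ supported in $\Omega$ we set
\[
\cB[a,y](\xi)=\frac{\ii Z\,1_\Omega(\xi)}{4\omega(2\pi)^3}\sum_{\iota_1,\iota_2=\pm}\iota_2\int\theta(\xi)\cdot\theta(\xi-\eta)\,a_{\iota_1}(\eta)\,y_{\iota_2}(\xi-\eta)\,d\eta .
\]
For $\iota=\pm$, define $\cK_\iota[a,y]$ by the same formula, with the integrand divided by
\[
\Phi=\lambda^a_{\iota_1}(|\eta|)+\lambda^b_{\iota_2}(|\xi-\eta|)-\lambda^b_\iota(|\xi|).
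\]

\begin{lemma}\label{nf}
We have $|\cK[a,y]|\lesssim\psi*|y|$. If $\partial_ty_\pm=\lambda^b_\pm y_\pm+\cB[a,y]+R_\pm$, then $z=y-\cK[a,y]$ satisfies
\[
|\partial_tz-\lambda^bz|\lesssim|R|+\psi*|R|+\Gamma*|y|+\psi*|a|*|y| .
\]
\end{lemma}

\begin{proof}
Let $\xi,\eta,\xi-\eta\in\Omega$. If $\iota_2\ne\iota$, then $|\Phi|\ge\omega$. If $\iota_2=\iota$, then $|\Phi|\ge\sigma|\eta|/2$, because $\lambda^b_\iota$ has Lipschitz constant $O(r_0)$ on $[0,r_0]$. This proves the first claim. By the choice of $\Phi$,
\[
\partial_tz-\lambda^bz=R-\cK[N_a,y]-\cK\big[a,\cB[a,y]+R\big].
\]
Since $|N_a|\lesssim r\Gamma$, the second claim follows.
\end{proof}

\medskip
\noindent\textbf{2.4 Upper Bounds for the Linear Flow}

Let $\wt_t=(1+tr^2)^{1/2}$. This weight is submultiplicative in $\xi$ up to a constant. A \emph{rate} is a nonincreasing function $h$ on $[1,\infty)$ such that $h(1)\ge1$ and $t^{3/4}h(t)$ is nondecreasing. We shall use the rates $h=\delta+t^{-s/2}$ with $\delta\ge0$ and $0\le s\le\frac32$. Define
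\[
\|w\|_{(t)}=\|\wt_t^{l+1}w\|,\qquad
\|w\|_{h,t}=\frac{\|w\|_{(t)}}{h(t)}+\sup_{t'\ge t}\frac{\cN_{t'}(w)}{h(t')},\qquad
[F]_t=\|F\|_{L^\infty}+t^{\frac34}\|\wt_t^{l}F\| .
\]
Young's inequality and the bound $\|\wt_t^{-2}\|\lesssim t^{-3/4}$ give
\begin{equation}\label{young}
[G*w]_t\lesssim\|\wt_t^{l+2}G\|\,\|\wt_t^lw\|,\qquad[G*F]_t\lesssim\|\wt_t^lG\|_{L^1}[F]_t .
\end{equation}

\begin{Proposition}\label{lin}
For $1\le\tau<t$, and with constants independent of $h$,
\begin{align}
\|e^{(t-\tau)\lambda}w\|_{h,t}&\lesssim\|w\|_{h,\tau},\label{l1}\\
h(t)\|e^{(t-\tau)\lambda}F\|_{h,t}&\lesssim(t-\tau)^{-\frac34}[F]_\tau,\label{l2}\\
\|(r^{-1}G)*w\|_{h,t}&\lesssim t^{-\frac14}\|\wt_t^{l+2}G\|\,\|w\|_{h,t}.\label{l3}
\end{align}
For $0\le\tau\le t/2$, \eqref{l2} holds with $\|\wt_t^{-2}F\|_{L^\infty}$ in place of $[F]_\tau$.
\end{Proposition}

\begin{proof}
Let $K$ run over $1,2,4,\dots$. For $t'\ge\tau$ we have
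\begin{equation}\label{dbl}
\cN_{t'/K^2}(w)\le h(\max\{\tau,t'/K^2\})\|w\|_{h,\tau}\le K^{\frac32}h(t')\|w\|_{h,\tau}.
\end{equation}
Estimate \eqref{l1} is immediate for $t\le2\tau$. For $t\ge2\tau$ it follows from \eqref{dbl} and
\begin{equation}\label{dyad}
\|e^{(t-\tau)\lambda}w\|_{(t)}\lesssim\sum_Ke^{-cK^2}\cN_{t/K^2}(w).
\end{equation}

In \eqref{l2}, the supremum over $t'$ is controlled because $t'^{-3/4}/h(t')$ is nonincreasing. For the weighted norm with $\tau\le t/2$, use $\|\wt_t^{l+3}e^{-ctr^2}\|\lesssim t^{-3/4}$. For $\tau\ge t/2$, use $\wt_te^{-c(t-\tau)r^2}\lesssim(\tau/(t-\tau))^{3/4}$.

In \eqref{l3}, the weighted norm is handled by Young's inequality and
\[
\|\wt_t^{l+1}r^{-1}G\|_{L^1}\lesssim t^{-\frac14}\|\wt_t^{l+2}G\| .
\]
To estimate $\cN_{t'}$, let $R=t'^{-1/2}$. The part of $G$ in $\{r\le R\}$ is treated by the same $L^1$ bound and \eqref{dbl}. Let $G_K$ be the part of $G$ in $\{KR<r\le2KR\}$. By the Cauchy--Schwarz inequality and \eqref{dbl},
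\[
\cN_{t'}\big((r^{-1}G_K)*w\big)\lesssim R^{\frac32}(KR)^{-1}\|G_K\|\,\cN_{t'/(4K)^2}(w)\lesssim(KR)^{\frac12}\|G_K\|\,h(t')\|w\|_{h,t}.
\]
Finally, $\sum_K(KR)^{1/2}\|G_K\|\lesssim t^{-1/4}\|\wt_tG\|$.
\end{proof}

\medskip
\noindent\textbf{2.5 Lower Bounds for the Linear Flow}

\begin{Proposition}\label{linlow}
Let $w\in L^2(\Omega)$. Then $\cN_t(w)\lesssim\|e^{\tau\lambda}w\|$ for $0\le\tau\le t$. Suppose that $\cN_t(w)=O(t^{-s/2})$ for some $s>0$. Then $\|e^{t\lambda}w\|_{(t)}=O(t^{-s/2})$, and the same implication holds with $o$ in place of $O$. Moreover,
\[
\|e^{t\lambda}w\|\gtrsim t^{-\frac s2}\quad\Longleftrightarrow\quad\cN_t(w)\gtrsim t^{-\frac s2}\quad\Longrightarrow\quad\|r^ke^{t\lambda}w\|\gtrsim t^{-\frac{s+k}2}.
\]
\end{Proposition}

\begin{proof}
The first claim follows from $\operatorname{Re}\lambda\ge-Cr^2$, and the upper bounds follow from \eqref{dyad}. The same dyadic sum gives $\|e^{t\lambda}w\|\le\cN_{t/K^2}(w)+Ce^{-cK^2}t^{-s/2}$. Taking $K$ large proves the equivalence. If $\cN_t(w)\approx t^{-s/2}$, then $\cN_{K^2t}(w)\le\frac12\cN_t(w)$ for a large fixed $K$. Integration over $K^{-1}\le\sqrt t\,r\le1$ gives the last claim.
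\end{proof}

\section{Proof of the Upper Decay Rates}

\noindent\textbf{3.1 Energy Estimates and Global Existence}

For every integer $k\ge2$, including $k>l$, let $n=\min\{k,l\}$ and
\[
\tn G_k=\|\nabla^kG^L\|+\|G^H\|_{H^n},\qquad d=\|\nabla U\|_{H^1},\qquad g=d^2+\|u^H\|_{H^3}^2 .
\]
For $k\le l$ we have $\tn G_k\approx\|\nabla^kG\|$. Below, $\delta_k$ is a small constant that depends only on $k$, $l$ and the parameters of the system. If $d\le\delta_k$, Lemmas \ref{conv} and \ref{tame} give
\begin{equation}\label{equiv}
\|\widehat U\|_{L^1}\lesssim d\approx\|\nabla W\|_{H^1},\quad\tn W_k\approx\tn U_k,\quad
\|r^k\Gamma\|\lesssim d\tn U_k,\quad\|\Gamma\|\lesssim\|\widehat U\|_{L^1}\|U\| .
\end{equation}
The constants in the next two lemmas do not depend on the solution. As usual, the computations at top order are justified by Friedrichs mollification.

\begin{lemma}\label{high}
There is a functional $\cH_n\approx\|W^H\|_{H^n}^2$ such that, as long as $d\le\delta_k$,
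\[
\frac d{dt}\cH_n+c\big(\cH_n+\|u^H\|_{H^{n+1}}^2\big)\le Cg\tn U_k^2 .
\]
\end{lemma}

\begin{proof}
For a small fixed $\varepsilon>0$ let
\[
\cH_n=\|\nabla^nE^H\|^2+\sum_i\Big(\frac{p_i}{\bar\rho_i}\|\nabla^n\varrho_i^H\|^2+\bar\rho_i\|\nabla^nu_i^H\|^2+\varepsilon\langle\nabla^{n-1}u_i^H,\nabla^{n-1}\nabla\varrho_i^H\rangle\Big).
\]
Consider first the linear terms of \eqref{vel}. In the derivative of the squares, the pressure and field terms cancel, and the viscosity gives $-c\|u^H\|^2_{H^{n+1}}$. The mixed terms give at most
\[
-\varepsilon\sum_i\frac{p_i}{\bar\rho_i}\|\nabla^n\varrho_i^H\|^2-\varepsilon\|\nabla^nE^H\|^2+C\varepsilon\|u^H\|_{H^{n+1}}\|W^H\|_{H^n}.
\]
For small $\varepsilon$ this produces the stated dissipation.

For the nonlinear terms put $S=d\tn W_k+d\|u^H\|_{H^{n+1}}+\|\nabla u^H\|_{L^\infty}\|W^H\|_{H^n}$. We claim that
\begin{equation}\label{S}
\|(\varrho_iu_i)^H\|_{H^n}+\|(N_i^u)^H\|_{H^{n-1}}+\big\|\big(\nabla^n\dv(\varrho_iu_i)-u_i\cdot\nabla\nabla^n\varrho_i^H\big)^H\big\|\lesssim S .
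\end{equation}
In $u_i\cdot\nabla\varrho_i$, $\varrho_i\dv u_i$, $u_i\cdot\nabla u_i$ and $\varphi_iL_iu_i$, split the differentiated factor into its low and high parts. The terms with the low part, as well as $\varrho_iu_i$ and $\pi_i$, are quadratic functions of $(W,\nabla W^L,\nabla^2W^L)$. By Lemma \ref{tame}, their high parts are $O(d\tn W_k)$ in $H^n$. All derivatives of $u^L$ are $O(d)$ in $L^\infty$, so $\|[\nabla^n,u_i^L\cdot\nabla]\varrho_i^H\|\lesssim d\|W^H\|_{H^n}$. It remains to estimate
\[
\nabla^n(\varrho_i\dv u_i^H),\qquad\nabla^n(u_i\cdot\nabla u_i^H),\qquad\nabla^{n-1}(\varphi_iL_iu_i^H),\qquad[\nabla^n,u_i^H\cdot\nabla]\varrho_i^H .
\]
These are sums of products $\nabla^{n_1}G\,\nabla^{n_2}\nabla u_i^H$ with $n_1+n_2=n$ and $G\in\{\varrho_i,u_i,\varphi_i,\varrho_i^H\}$. Since $\|G\|_{L^\infty}\lesssim d$ and $\|\nabla^nG\|\lesssim d+\|W^H\|_{H^n}$, Lemma \ref{moser} proves \eqref{S}.

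After an integration by parts, the transport term contributes at most
\[
C\|\nabla u\|_{L^\infty}\|W^H\|^2_{H^n}\lesssim S\|W^H\|_{H^n}.
\]
In the other nonlinear terms we move one derivative onto $u_i^H$ where necessary. By \eqref{S}, their total contribution is at most $CS(\|W^H\|_{H^n}+\|u^H\|_{H^{n+1}})$. Since $S^2\lesssim g\tn U_k^2+d^2\|u^H\|^2_{H^{n+1}}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lyap}
Suppose that $\|U\|\le M$ and $Md\le\delta_k$ on a time interval, where $M\ge1$. Let
\[
\widetilde w=\big(a,\ b-\cK[a,b],\ \bar\rho_1\widehat{\mathbb Pu_1^L},\ \bar\rho_2\widehat{\mathbb Pu_2^L}\big),\qquad\cE_k=\|r^k\widetilde w\|^2+\cH_n .
\]
Then $\|\widetilde w\|\lesssim\|U\|$, $\cE_k\approx\tn U_k^2$, and
\begin{equation}\label{Lyap}
\frac d{dt}\cE_k+c\big(\|r^{k+1}\widetilde w\|^2+\cH_n\big)\le CM^2g\,\cE_k .
\end{equation}
\end{lemma}

\begin{proof}
Write $\ff_k=\|r^kf\|$. This sequence is nonincreasing and log--convex, so $\ff_{k-1}\ff_1\le\ff_k\ff_0$ and $\ff_{k-1}\ff_2\le\ff_k\ff_1$. By Lemma \ref{conv} and the bound $\|\widehat U\|_{L^1}\lesssim(\ff_1\ff_2)^{1/2}+\|U^H\|_{H^2}$, we obtain
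\begin{equation}\label{int}
\|\psi\|_{L^1}\lesssim(Md)^{\frac12},\qquad\ff_{k-1}\|f\|_{L^1}\lesssim(Md)^{\frac12}\ff_k,\qquad
\|r^{k-2}f\|_{L^1}\|\widehat U\|_{L^1}\lesssim d\tn U_k .
\end{equation}
Hence
\[
\|r^k\cK[a,b]\|\lesssim\|\psi\|_{L^1}\ff_k+\ff_{k-1}\|f\|_{L^1}\lesssim(Md)^{\frac12}\ff_k .
\]
Also $\tn{m_i-\bar\rho_iu_i}_k\lesssim d\tn U_k$. These bounds give the first two assertions.

Let $F=\partial_t\widetilde w-\lambda\widetilde w$. Then $\frac d{dt}\|r^k\widetilde w\|^2+c\|r^{k+1}\widetilde w\|^2\le C\|r^{k-1}F\|^2$. In view of Lemma \ref{high}, it suffices to prove
\begin{equation}\label{F}
\|r^{k-1}F\|\lesssim Md\tn U_k .
\end{equation}
For the acoustic component this follows from $|N_a|\lesssim r\Gamma$ and \eqref{equiv}.

The vortical components are forced by $\bar\rho_i\mathbb P(-u_i\cdot\nabla u_i+\varphi_iL_iu_i)$. Replacing $W$ by $W^L$ changes this expression by $O(d\|W^H\|_{H^2})$ in $L^2$. After the replacement, Lemma \ref{moser} bounds its derivatives of order $k-1$ by $Cd\|\nabla^kW^L\|$.

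For the plasma component we use Lemma \ref{nf} with $y=b$ and $R=N_b-\cB[a,b]$. We have $|R|\lesssim\Gamma$, and also
\[
|R|\lesssim r\Gamma+(rf)*f+1_\Omega|\mathfrak F[\varrho E-\varrho^LE^L]| .
\]
The second bound gives $\|r^{k-1}R\|\lesssim d\tn U_k$. With $R'=|R|+f*f$, it follows from \eqref{equiv} and \eqref{int} that
\[
\|r^{k-1}(\psi*R')\|\lesssim\|\psi\|_{L^1}\big(\|r^{k-1}R\|+\ff_{k-1}\|f\|_{L^1}\big)+\|r^{k-2}f\|_{L^1}\|\Gamma\|\lesssim Md\tn U_k .
\]
Finally, $r^{-1}$ is square integrable on bounded sets, so
\[
\|r^{k-1}(\Gamma*f)\|\lesssim\|r^{k-1}\Gamma\|_{L^1}\ff_0+\|\Gamma\|\,\|r^{k-1}f\|_{L^1}\lesssim M\|r^k\Gamma\|+Md\,\ff_k .
\]
This proves \eqref{F}.
\end{proof}

We use the classical local theory \cite{MN}. Data in $H^l$ with densities bounded below generate a unique solution with $U\in C([0,T];H^l)$ and $u\in L^2(0,T;H^{l+1})$, where $T$ depends only on $\|U_0\|_{H^l}$ and $\inf\rho_{i0}$. The field does not affect the proof, since it is coupled to the fluids through operators of order zero; see also \cite{WZZ}.

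\begin{Proposition}\label{base}
The existence statement of Theorem \ref{main} holds. Every regular solution satisfies $\int_0^\infty\|\nabla U\|^2dt<\infty$. If $\|U(t)\|\lesssim t^{-s_0/2}$ for some $s_0\ge0$, then
\begin{equation}\label{all}
\tn{U(t)}_k+\tn{W(t)}_k\lesssim t^{-\frac{k+s_0}2}\qquad\text{for every }k\ge2 .
\end{equation}
In particular, $U^H$ and $W^H$ decay in $H^l$ faster than any power of $t$.
\end{Proposition}

\begin{proof}
Define $\Pi_i$ by $\Pi_i''(\rho)=P_i'(\rho)/\rho$ and $\Pi_i(\bar\rho_i)=\Pi_i'(\bar\rho_i)=0$. The energy identity gives
\begin{equation}\label{en}
\frac d{dt}\int\Big(\frac{|E|^2}2+\sum_i\Big(\frac{\rho_i|u_i|^2}2+\Pi_i(\rho_i)\Big)\Big)dx+c\|\nabla u\|^2\le0,
\end{equation}
and the integral is $\approx\|U\|^2$. Next we test the equation for $u_i$ with $\nabla\rho_i$. Since $\sum_ie_i\langle E,\nabla\rho_i\rangle=-\|\nabla E\|^2$, we find
\begin{equation}\label{cross}
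\frac d{dt}\sum_i\langle u_i,\nabla\rho_i\rangle+c\|\nabla W\|^2\le C\|\nabla u\|_{H^1}^2 .
\end{equation}
The constants here depend on the solution only through $\|W\|_{L^\infty}$ and $\inf\rho_i$.

Let $U_0$ be as in the theorem. Consider an interval $[0,T]$ on which $Md\le\delta$, where $\delta$ is a small constant. By \eqref{en}, $\|U\|^2+\int_0^T\|\nabla u\|^2dt\lesssim M^2$. Moreover,
\[
\|\nabla u\|_{H^1}^2\lesssim\|\nabla u\|^2+\cH_2,\qquad g\lesssim\|\nabla W\|^2+\cH_2+\|u^H\|_{H^3}^2 .
\]
So \eqref{cross} and Lemma \ref{high} with $k=2$ give $\int_0^Tg\,dt\lesssim M^2+\delta^2\int_0^Tg\,dt$. Hence $\int_0^Tg\,dt\lesssim M^2$, and \eqref{Lyap} yields
\begin{equation}\label{gron}
\|\nabla^kU(t)\|\le Ce^{CM^4}\|\nabla^kU_0\|,\qquad2\le k\le l .
\end{equation}
Now $d\lesssim(M\|\nabla^2U\|)^{1/2}+\|\nabla^2U\|$. If $C_*$ is large, it follows that $Md\le\delta/2$ at $t=0$ and on all of $[0,T]$. By continuity and the local theory, the solution is global and regular.

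Now let $U$ be any regular solution. By \eqref{en} and the bound $\|\nabla^2u\|^2\lesssim\|\nabla u\|$, the mean of $\|\nabla u\|_{H^1}^2$ over $[0,T]$ tends to zero as $T\to\infty$. By \eqref{cross}, $\liminf\|\nabla W\|=0$, and by interpolation $\liminf\|\nabla^2U\|=0$. Thus the preceding paragraph applies from some time on, and $g\in L^1(0,\infty)$.

To prove \eqref{all} we use Fourier splitting \cite{Sch}. For $K\ge1$,
\[
\|r^{k+1}\widetilde w\|^2\ge\frac Kt\|r^k\widetilde w\|^2-\Big(\frac Kt\Big)^{k+1}\|\widetilde w\|^2 .
\]
Therefore, whenever \eqref{Lyap} applies and $t\ge K$,
\[
\frac d{dt}\cE_k+\frac{cK}t\cE_k\le Cg\,\cE_k+C_Kt^{-k-1-s_0}.
\]
Choosing $cK>k+s_0$ gives $\cE_k\lesssim t^{-k-s_0}$. This applies first with $k=2$, and shows that $d\to0$. It then applies with every $k$ for large $t$.
\end{proof}

\medskip
\noindent\textbf{3.2 Separation of the Four Parts}

From now on $U$ is a regular solution, $t$ is large, and $s_0\ge0$ is such that $\|U\|\lesssim t^{-s_0/2}$. The value $s_0=0$ is always allowed. By \eqref{wX} and \eqref{all}, for $0\le k\le l$,
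\begin{equation}\label{wX2}
\|\nabla^kX\|\lesssim\|r^kw\|+t^{-1-\frac{k+s_0}2},\qquad\|r^kw\|\lesssim\|\nabla^kX\|+t^{-1-\frac{k+s_0}2}.
\end{equation}
It therefore suffices to study the amplitudes.

We write $F=\cO(\gamma(t))$ if $|F(t,\xi)|\le C_N\gamma(t)\wt_t^{-N}$ for every $N$. In that case $[F]_t\lesssim\gamma(t)$. By \eqref{all}, for every $N$,
\[
\|\wt_t^Nf\|\lesssim t^{-\frac{s_0}2},\qquad\|\wt_t^Nf\|_{L^1}\lesssim t^{-\frac34},\qquad\|\wt_t^N\psi\|_{L^1}\lesssim t^{-\frac14}.
\]
Thus $f*f=\cO(t^{-s_0})$. In an $\cO$ bound, a factor $r$ gains $t^{-1/2}$, a convolution with $f$ gains $t^{-3/4}$, and a convolution with $\psi$ gains $t^{-1/4}$.

If $F$ is quadratic, then $F(U)-F(U^L)$ decays rapidly in $L^1$. On $\Omega$ its Fourier transform is therefore $\cO(t^{-N})$ for every $N$. We call such terms negligible. We estimate $\|\nabla^NF(U^L)\|_{L^1}$ by the chain rule, with two factors in $L^2$ and the others in $L^\infty$. This gives
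\[
1_\Omega\widehat{F(U)}=\cO(t^{-s_0}),\qquad\text{and}\qquad1_\Omega\widehat{F(U)}=\cO(t^{-\frac34-s_0})\quad\text{if }F(U)=O(|U|^3).
\]
In particular $\Gamma=\cO(t^{-s_0})$.

The two types of terms described in the introduction are majorized by
\[
\cI[w]=(rf+\Gamma)*|w|+f*(r|w|),\qquad D=r^2\Gamma+(r^2f)*f .
\]
Note that $r(f*|w|)\le\cI[w]$ and $(rf)*(rf)\le D$. From \eqref{young} and the inequality $|\eta|^2\lesssim|\xi|^2+|\eta||\xi-\eta|$ we get
\begin{equation}\label{ID}
[\cI[w]]_t\lesssim t^{-\frac{1+s_0}2}\|w\|_{(t)},\qquad D=\cO(t^{-1-s_0}),\qquad D\lesssim r^2\|U\|^2+\|\nabla U\|^2 .
\end{equation}

\begin{lemma}\label{reduce}
For each amplitude $w$ there is a function $z$, supported in $\Omega$, with the following properties. If $w$ is $a$, $v_1$ or $v_2$, then
\[
|z-w|\lesssim\Gamma,\qquad|\partial_tz-\lambda z|\lesssim\cI[w]+D+\cO(t^{-\frac54-s_0}).
\]
If $w=b$, then $|z-b|\lesssim\psi*|b|+\cO(t^{-1/2})$ and
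\[
|\partial_tz-\lambda z|\lesssim\cI[b]+\psi*\cI[b]+\psi*|a|*|b|+D+\cO(t^{-\frac54}).
\]
\end{lemma}

\begin{proof}
Decompose $U^L=U^a+U^++U^-+U^0$ along the eigenspaces belonging to $a$, $b_+$, $b_-$ and $(v_1,v_2)$. Let $N=(N_a,N_b,N_{v_1},N_{v_2})$. Then
\begin{equation}\label{dt}
|\partial_t\widehat{U^a}|\lesssim rf+|N|,\qquad|(\partial_t-\ii\iota\omega)\widehat{U^\iota}|\lesssim r^2f+|N|\quad\text{for }\iota\in\{0,\pm1\}.
\end{equation}
Since $|\widehat\varrho|\lesssim|a|+r^2f$ on $\Omega$, formula \eqref{N} gives
\begin{equation}\label{Nb}
|N|\lesssim\Gamma,\qquad|N|\lesssim f*|a|+\cO(t^{-\frac12-s_0}).
\end{equation}
Let $\TT(\cdot,\cdot)$ and $\TT'(\cdot,\cdot)$ be the symmetric bilinear forms given by the second order Taylor terms of $\TT$ and $\TT'$. In \eqref{N} we may replace $\TT$ and $\TT'$ by $\TT(U^L,U^L)$ and $\TT'(U^L,U^L)$, with an error $\cO(t^{-5/4-s_0})$.

\emph{The acoustic part.} The terms of $N_a$ with a factor $U^a$ are $O(\cI[a])$. Apart from $O(D)$, the other terms of $N_{a_\pm}$ are
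\[
G_{\iota\iota'}=\pm\ii\sigma^{-1}r\,\theta\cdot\mathfrak F[\TT(U^\iota,U^{\iota'})]\theta,\qquad\iota,\iota'\in\{0,\pm1\}.
\]
On $\Omega$ put
\[
z_\pm=a_\pm+\sum_{\iota,\iota'}\frac{G_{\iota\iota'}}{\lambda_\pm^a-\ii(\iota+\iota')\omega}.
\]
Each denominator has modulus $\gtrsim r$, so $|z-a|\lesssim f*f$. Moreover,
\[
(\partial_t-\lambda^a_\pm)z_\pm=N_{a_\pm}-\sum G_{\iota\iota'}+\sum\frac{(\partial_t-\ii(\iota+\iota')\omega)G_{\iota\iota'}}{\lambda_\pm^a-\ii(\iota+\iota')\omega}.
\]
By \eqref{dt} and \eqref{Nb}, the last sum is bounded by
\[
Cf*(r^2f+|N|)\lesssim D+\Gamma*|a|+\cO(t^{-\frac54-s_0}).
\]

\emph{The vortical parts.} Take $z=\bar\rho_i\widehat{\mathbb Pu_i^L}$, so that $|z-v_i|\le\Gamma$. By \eqref{vel}, on $\Omega$,
\[
\partial_tz-\lambda z=\bar\rho_i\,\mathfrak F\big[\mathbb P(u_i\times\operatorname{curl}u_i+\varphi_iL_iu_i)\big].
\]
By \eqref{all} and Lemma \ref{tame}, each factor may be replaced by its low part with a negligible error. On $\Omega$ we have
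\[
|\widehat u_i|+|\widehat\varphi_i|\lesssim f+\cO(t^{-s_0}),\qquad|\widehat{\operatorname{curl}u_i}|\lesssim r|v_i|+r\Gamma .
\]
Hence $|\partial_tz-\lambda z|\lesssim f*(r|v_i|)+f*(r^2f)+\cO(t^{-5/4-s_0})$.

\emph{The plasma part.} We first remove the interactions of the slow component $U^s=U^a+U^0$ with itself. Its field satisfies $|\widehat{E^s}|\lesssim rf$. Therefore
\[
G=1_\Omega\big(Z\theta\cdot\widehat{\varrho^sE^s}-\ii r\,\theta\cdot\mathfrak F[\TT'(U^s,U^s)]\theta\big)
\]
is a bilinear expression in $\widehat{U^s}$ with symbol $O(|\eta|+|\xi-\eta|)$. By \eqref{dt} and \eqref{Nb},
\[
G=\cO(t^{-\frac12}),\qquad|\partial_tG|\lesssim D+\cO(t^{-\frac54}).
\]
By Lemma \ref{spec}, we have $\widehat{\varrho^s}=\frac12(a_++a_-)+O(rf)$, $\widehat{\varrho^\pm}=O(r^2|b|)$ and $\widehat{E^\pm}=\pm\frac\ii{2\omega}b_\pm\theta+O(r^2|b|)$. Consequently
\[
|N_{b_\pm}-G-\cB[a,b]|\lesssim\cI[b]+D+\cO(t^{-\frac54}).
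\]
Let $y_\pm=b_\pm+G/\lambda^b_\pm$. Then $(\partial_t-\lambda_\pm^b)y_\pm=N_{b_\pm}-G+\partial_tG/\lambda^b_\pm$, and $\cB[a,y-b]=\cO(t^{-5/4})$. Thus $y$ satisfies the hypothesis of Lemma \ref{nf} with $|R|\lesssim\cI[b]+D+\cO(t^{-5/4})$. Take $z=y-\cK[a,y]$. The conclusion follows from $y-b=\cO(t^{-1/2})$ and $\psi*D=\cO(t^{-5/4})$.
\end{proof}

The next proposition is the central estimate. It says that after a large time each amplitude follows its own linear flow, with an error measured against its own size.

\begin{Proposition}\label{key}
We have $\|U(t)\|\to0$. Moreover, there are $T_0$ and a function $\varepsilon(T)$, with $\varepsilon(T)\to0$ as $T\to\infty$, such that the following holds. For every rate $h$ and every amplitude $w$ with $\cN_t(w(0))\lesssim h(t)$,
\begin{equation}\label{Key}
\|w(t)-e^{(t-T)\lambda}w(T)\|_{h,t}\le\varepsilon(T)\big(1+\|w(T)\|_{h,T}\big)<\infty,\qquad t\ge T\ge T_0 .
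\end{equation}
\end{Proposition}

\begin{proof}
We take $s_0=0$. Since $N_w$ is bounded,
\begin{equation}\label{finite}
|w(\tau)-e^{\tau\lambda}w(0)|\le C\tau .
\end{equation}
As $h(t)\ge t^{-3/4}$, the quantity $Y=\sup_{T\le\tau\le t}\|w(\tau)\|_{h,\tau}$ is finite. By Lemma \ref{reduce}, \eqref{young}, \eqref{ID} and Lemma \ref{conv}, we may write $\partial_tz-\lambda z=F_1+F_2$, where
\[
[F_1]_t\lesssim\mathfrak c(t)\|w\|_{(t)},\qquad\mathfrak c(t)=t^{-\frac12}+\|r^{\frac14}\wt_t^{l+2}a\|^2,\qquad|F_2|\lesssim D+\cO(t^{-\frac54}).
\]

\emph{Step 1: the critical coefficient.} From $|N_a|\lesssim r\Gamma$ and Duhamel's formula we get $a(t)-e^{t\lambda}a(0)=\cO(t^{1/2})$. Hence
\[
\mathfrak c(t)\lesssim t^{-\frac12}+\int r^{\frac12}e^{-ctr^2}|a(0)|^2d\xi .
\]
Since $a(0)\in L^2$, Fubini's theorem and dominated convergence give
\[
\varepsilon_1(T):=\int_T^\infty\tau^{-\frac34}\mathfrak c(\tau)\,d\tau+\sup_{\tau\ge T}\tau^{\frac14}\mathfrak c(\tau)\longrightarrow0\qquad\text{as }T\to\infty .
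\]
By \eqref{l2} and $h(\tau)/h(t)\le(t/\tau)^{3/4}$,
\[
\int_T^t\|e^{(t-\tau)\lambda}F_1\|_{h,t}\,d\tau\lesssim Y\int_T^t(t-\tau)^{-\frac34}\Big(\frac t\tau\Big)^{\frac34}\mathfrak c(\tau)\,d\tau\lesssim\varepsilon_1(T)Y .
\]

\emph{Step 2: the remaining terms.} Let $H(t)=t^{-3/4}/h(t)$, which is nonincreasing and at most $1$. Let
\[
\varepsilon_2(T)=T^{-\frac14}+\sup_{\tau\ge T}\|U(\tau)\|^{\frac12}+\int_T^\infty\|\nabla U\|^2d\tau ,
\]
which is bounded. We have $\|\nabla U\|^2\le\|U\|\|\nabla^2U\|\lesssim t^{-1}\|U\|$. So the geometric mean of the two bounds for $D$ in \eqref{ID} gives $D=\cO(t^{-1}\|U\|^{1/2})$. In the same way $\Gamma=\cO(\|U\|)$. Thus, for $T\le\tau\le t$,
\[
[F_2]_\tau\lesssim\varepsilon_2(T)\tau^{-1},\qquad
\|\wt_t^{-2}F_2(\tau)\|_{L^\infty}\lesssim t^{-1}\|U(\tau)\|^2+\|\nabla U(\tau)\|^2+\tau^{-\frac54}.
\]
We apply Proposition \ref{lin} with the first bound for $\tau\ge t/2$ and with the second for $\tau\le t/2$. This gives
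\[
\int_T^t\|e^{(t-\tau)\lambda}F_2\|_{h,t}\,d\tau\lesssim\varepsilon_2(T)H(T).
\]
By Lemma \ref{reduce} and \eqref{l3}, we also have $\|(z-w)(\tau)\|_{h,\tau}\lesssim T^{-1/4}Y+\varepsilon_2(T)H(T)$ for $T\le\tau\le t$.

\emph{Step 3: conclusion.} Duhamel's formula for $z$ and \eqref{l1} now give
\[
\|w(t)-e^{(t-T)\lambda}w(T)\|_{h,t}\lesssim\varepsilon_1(T)Y+\varepsilon_2(T)H(T).
\]
For large $T$, this and \eqref{l1} imply $Y\lesssim\|w(T)\|_{h,T}+\varepsilon_2(T)H(T)$. Therefore
\[
\|w(t)-e^{(t-T)\lambda}w(T)\|_{h,t}\lesssim\varepsilon_1(T)\|w(T)\|_{h,T}+\varepsilon_2(T)H(T),
\]
with a constant independent of $h$.

Take $h=1$ first. Then $\|w(T)\|_{h,T}\lesssim1$ by \eqref{all}, and $\|e^{(t-T)\lambda}w(T)\|\to0$ as $t\to\infty$. Hence $\limsup_{t\to\infty}\|w(t)\|\lesssim\varepsilon_1(T)+T^{-3/4}$ for all large $T$, and so $\|U(t)\|\to0$. It follows that $\varepsilon_2(T)\to0$. Thus \eqref{Key} holds with $\varepsilon=C(\varepsilon_1+\varepsilon_2)$.
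\end{proof}

\begin{proof}[Proof of the upper decay rates for $s\le\frac32$]
The bound $\|\nabla^kU\|=o(t^{-k/2})$ follows by interpolation from $\|U\|\to0$ and \eqref{all}. By \eqref{wX}, $X_0\in\Bs{s}$ if and only if $\cN_t(w(0))\lesssim t^{-s/2}$. In that case \eqref{Key} and \eqref{l1}, with $h=t^{-s/2}$, give
\begin{equation}\label{bdd}
\sup_{t\ge T_0}\|w(t)\|_{h,t}<\infty .
\end{equation}
By \eqref{wX2}, $\|\nabla^kX\|\lesssim t^{-(s+k)/2}$.

Conversely, suppose that $\|X\|\lesssim t^{-s/2}$, so that $\|w\|\lesssim t^{-s/2}$. Proposition \ref{key} applies with $h=\delta+t^{-s/2}$ for every $\delta>0$. Let $S_\delta=\sup_{t\ge T}\cN_t(w(T))/h(t)$, which is finite. By Proposition \ref{linlow}, $\cN_t(w(T))\lesssim\|e^{(t-T)\lambda}w(T)\|$. So \eqref{Key} gives
\[
S_\delta\le C+C\varepsilon(T)\big(1+S_\delta+T^{\frac s2}\|w(T)\|_{(T)}\big).
\]
Fix $T$ with $C\varepsilon(T)\le\frac12$, and let $\delta\to0$. We obtain $\cN_t(w(T))\lesssim t^{-s/2}$. By \eqref{finite}, the same bound holds for $w(0)$.
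\end{proof}

\medskip
\noindent\textbf{3.3 Faster Decay of the Acoustic Part}

Assume \eqref{s0}. By what we have just proved, $\|U\|\lesssim t^{-s_0/2}$. Put
\[
\cR(t)=t^{-\frac54}\int_0^{\sqrt t}(1+\tau)^{-s_0}d\tau .
\]
Then $\cR\approx t^{-s_*/2}$ if $s_0\ne1$, and $\cR\approx t^{-5/4}\log t$ if $s_0=1$. The error $t^{-1-s_0/2}$ that comes from \eqref{wX} and \eqref{wX2} is $o(\cR)$.

\begin{lemma}\label{sound}
Suppose that $\|a(t)\|_{(t)}\lesssim t^{-\alpha/2}$, where $1\le\alpha\le\frac32+s_0$. Then, for $T_0\le T\le t/2$,
\begin{align}
\|a(t)-e^{(t-T)\lambda}a(T)\|_{(t)}&\lesssim t^{-\frac34}\big(T^{-s_0}+T^{-\frac{s_0+\alpha-1}2}\big),\label{tail}\\
\|a(t)-e^{t\lambda}a(0)\|_{(t)}&\lesssim\cR(t)+t^{-\frac\alpha2-\frac18}.\label{boot}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{reduce} and \eqref{ID}, we have $z-a=\cO(t^{-s_0})$ and
\[
[\partial_tz-\lambda z]_t\lesssim t^{-1-s_0}+t^{-\frac{1+s_0+\alpha}2}.
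\]
Both powers are integrable at infinity, so \eqref{l2} gives \eqref{tail}. On $[0,T]$ we use instead $|N_a|\lesssim r\|U\|^2$, which gives
\[
\|e^{(t-T)\lambda}a(T)-e^{t\lambda}a(0)\|_{(t)}\lesssim t^{-\frac54}\int_0^T\|U\|^2d\tau .
\]
Take $T=\sqrt t$. Since $t^{-3/4-s_0/2}\lesssim\cR(t)$ and $\frac34+\frac{s_0+\alpha-1}4\ge\frac\alpha2+\frac18$, we obtain \eqref{boot}.
\end{proof}

\begin{proof}[Proof of the upper decay rates for $\frac32<s\le s_*$]
Let $A_0\in\Bs{s}$. By Proposition \ref{linlow}, $\|e^{t\lambda}a(0)\|_{(t)}\lesssim t^{-s/2}$. The hypothesis of Lemma \ref{sound} holds with $\alpha=\frac32$, by \eqref{bdd}. Each use of \eqref{boot} raises $\alpha$ by $\frac14$ until the other terms dominate. After finitely many steps,
\begin{equation}\label{aup}
\|a(t)\|_{(t)}\lesssim t^{-\frac s2}+\cR(t).
\end{equation}
This gives all the asserted bounds, including the logarithmic one.

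Conversely, let $\|A\|\lesssim t^{-s/2}$. Interpolation with \eqref{all} for large $k$ shows that the hypothesis of Lemma \ref{sound} holds for every $\alpha\in[1,s)$. Hence
\begin{equation}\label{aprof}
\|a(t)-e^{t\lambda}a(0)\|_{(t)}\le C\cR(t)+o(t^{-\frac s2}).
\end{equation}
Outside the exceptional case we have $\cR\lesssim t^{-s/2}$, and Proposition \ref{linlow} gives $A_0\in\Bs{s}$.
\end{proof}

\section{Proof of the Lower Decay Rates and Sharpness}

\noindent\textbf{4.1 Asymptotic Profiles}

Define $c_T=c_T(\theta)$ on $\Omega$ by $c_T=0$ for $w=a$, and by
\[
c_{T,\pm}=Z\theta\cdot\int_0^Te^{\mp\ii\omega\tau}J\,d\tau\quad\text{for }w=b,\qquad
c_T=(-1)^{i-1}\frac Z{\omega^2}(\mathbb I-\theta\otimes\theta)\int_0^TJ\,d\tau\quad\text{for }w=v_i .
\]

\begin{Proposition}\label{prof}
Let $X_0\in\Bs{s}$ with $0<s\le\frac32$. If $s<\frac32$, put $w^*=w(0)$. If $s=\frac32$, then $c_\infty=\lim_{T\to\infty}c_T$ exists, and we put $w^*=w(0)+c_\infty$. In both cases
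\begin{equation}\label{Prof}
\|w(t)-e^{t\lambda}w^*\|_{(t)}=o(t^{-\frac s2}).
\end{equation}
\end{Proposition}

\begin{proof}
Fix $T\ge T_0$. Since $\varrho E\in C([0,T];L^1)$, formula \eqref{N} shows that
\[
e^{-T\lambda}w(T)-w(0)=\int_0^Te^{-\tau\lambda}N_w\,d\tau
\]
is bounded, and equals $c_T+o(1)$ as $r\to0$. So \eqref{Key} and \eqref{bdd} give
\[
\limsup_{t\to\infty}t^{\frac s2}\|w(t)-e^{t\lambda}(w(0)+c_T)\|_{(t)}\le C\varepsilon(T).
\]
For a function $c$ of $\theta$ alone, $\|e^{t\lambda}c\|_{(t)}\approx t^{-3/4}\|c\|_{L^2(S^2)}$. If $s<\frac32$, the term $c_T$ can therefore be dropped. If $s=\frac32$, comparing two times gives $\|c_T-c_{T'}\|_{L^2(S^2)}\lesssim\varepsilon(T)+\varepsilon(T')$. Hence $c_T$ converges, and so does the integral that defines it. In both cases we conclude by letting $T\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower decay rates]
By \eqref{up}, we may assume that $X_0\in\Bs{s}$. For $s\le\frac32$ we have \eqref{Prof}. For $X=A$ and $\frac32<s<s_*$, \eqref{aprof} gives \eqref{Prof} with $w^*=a(0)$.

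Let $\widehat X_0^*$ be given by \eqref{ren} if $s=\frac32$ and $X\ne A$, and let $\widehat X_0^*=\widehat X_0$ otherwise. The corrections in \eqref{ren} add exactly $c_\infty$ to $b^0$ and to $v_i$. By Lemma \ref{spec}, the quantities $\cN_t(w^*)$ and $\cN_t(\widehat X_0^*)$ are therefore comparable up to $o(t^{-s/2})$. Now \eqref{low} follows from Proposition \ref{linlow} and \eqref{wX2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $A_0,V_{i0}\in\Bs{3/2}$. Since $\widehat E_0=-\ii\theta r^{-1}\widehat q_0$, we also have $B_0\in\Bs{1/2}$. The functions $\widehat\varrho_0$, $\widehat q_0$ and $\widehat m_0$ are continuous. Thus \eqref{Prof} and Lemma \ref{spec} give
\begin{align*}
\widehat\varrho&\simeq e^{-\kappa_ar^2t}\big(\widehat\varrho_0(0)\cos\sigma rt-\ii\sigma^{-1}\theta\cdot\widehat m_0(0)\sin\sigma rt\big),\\
\widehat q&\simeq e^{-\kappa_br^2t}\,\widehat q_0(0)\cos(\omega t+\beta r^2t).
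\end{align*}
Here $\simeq$ means that $r^k$ times the difference is $o(t^{-3/4-k/2})$ in $L^2$ for $0\le k\le l$.

Pass to the variable $\zeta=\sqrt t\,\xi$. The first profile oscillates like $e^{\pm\ii\sigma\sqrt t|\zeta|}$. By the Riemann--Lebesgue lemma it is asymptotically orthogonal to the second. Recall that $\omega^2\varrho_1=\varrho+q$ and $\omega^2\varrho_2=Z\varrho-q$. With positive constants $C_1,C_2,C_3$ we obtain
\begin{align*}
t^{\frac32+k}\|\nabla^k\varrho_i\|^2={}&C_1|\widehat\varrho_0(0)|^2+C_2|\widehat m_0(0)|^2\\
&+C_3|\widehat q_0(0)|^2\int|\zeta|^{2k}e^{-2\kappa_b|\zeta|^2}\cos^2(\omega t+\beta|\zeta|^2)\,d\zeta+o(1).
\end{align*}
The integral is continuous and periodic in $t$, and it is positive because $\beta>0$. This proves (a).

In case (b) let $s=3(\frac1p-\frac12)<\frac32$. The Hausdorff--Young and H\"older inequalities give $\cN_t(\widehat U_0)=o(t^{-s/2})$, because the exponent conjugate to $p$ is finite. The claim follows from \eqref{Prof} and Proposition \ref{linlow}.

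In case (c) the upper bound follows from \eqref{up}. The function $\widehat E_0$ is continuous and parallel to $\xi$, so $\widehat E_0(0)=0$. Thus \eqref{Prof} gives
\[
\mathsf j\simeq e^{-\kappa_br^2t}\operatorname{Re}\big(e^{\ii(\omega+\beta r^2)t}\theta\cdot\mathbf j\big),\qquad
\theta\cdot\widehat E\simeq-\omega^{-1}e^{-\kappa_br^2t}\operatorname{Im}\big(e^{\ii(\omega+\beta r^2)t}\theta\cdot\mathbf j\big).
\]
As before, these profiles have the exact order $t^{-3/4}$ if and only if $\mathbf j\ne0$, and similarly for derivatives. They are asymptotically orthogonal to the acoustic profile of $\mathsf m$. Since $\omega^2m_1=m+j$ and $\omega^2m_2=Zm-j$, this proves (c).
\end{proof}

\medskip
\noindent\textbf{4.2 Sharpness of the Ranges}

\begin{lemma}\label{small}
If $\delta=\|U_0\|_{H^l}+\|\widehat U_0\|_{L^\infty}$ is small, then $\|U(t)\|\le C\delta(1+t)^{-3/4}$ for $t\ge0$, with $C$ independent of the data.
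\end{lemma}

\begin{proof}
By \eqref{en} and \eqref{gron}, $\|U\|_{H^l}\lesssim\delta$, and so $g\lesssim\delta^2$. We also have $\|U\|_{H^2}^2\lesssim\|f\|^2+\cH_2$. Lemma \ref{high} and Duhamel's formula give
\[
\frac d{dt}\cH_2+c\cH_2\lesssim\delta^2\|f\|^2,\qquad
\|f(t)\|\lesssim\delta(1+t)^{-\frac34}+\int_0^t(1+t-\tau)^{-\frac34}\|U(\tau)\|^2d\tau .
\]
Hence $Y=\sup_{\tau\le t}(1+\tau)^{3/4}\|U(\tau)\|$ satisfies $Y\lesssim\delta+\delta Y+Y^2$. The lemma follows by continuity.
\end{proof}

Both examples rely on one lower bound for the radiated sound. Assume \eqref{s0}, and suppose that $\widehat A_0=0$ near the origin. By \eqref{aup}, $\|a\|_{(t)}\lesssim\cR(t)$. So \eqref{tail} applies with $\alpha=1+s_0$. Fix $K\ge1$ and take $T=K\sqrt t$. On $[0,T]$ we insert \eqref{N} into Duhamel's formula for $a_+$, and we restrict to $\xi=\zeta/\sqrt t$ with $1\le|\zeta|\le2$. There $e^{-\tau\lambda^a_+}=e^{-\ii\sigma r\tau}(1+o(1))$. As $t\to\infty$ we obtain
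\begin{equation}\label{rad}
\|A(t)\|\ge ct^{-\frac54}\|I_t\|_{L^2(1\le|\zeta|\le2)}-CK^{-s_0}t^{-\frac34-\frac{s_0}2}-o(\cR(t)),
\end{equation}
where $c$ and $C$ do not depend on $K$, and
\[
I_t(\zeta)=\int_0^{K\sqrt t}e^{-\ii\sigma|\zeta|\tau/\sqrt t}\ \theta\cdot\widehat\TT\big(\tau,\zeta/\sqrt t\big)\theta\,d\tau .
\]
The mean of $\theta\cdot\mathbb S\theta$ over the sphere is $\frac13\tr\mathbb S$ for any matrix $\mathbb S$. We shall combine this with
\begin{equation}\label{trace}
\tr\TT=\rho_1|u_1|^2+\rho_2|u_2|^2+\tfrac12|E|^2+O(\varrho_1^2+\varrho_2^2).
\end{equation}

\begin{proof}[Proof of (i)]
Let $\mathcal V$ be the vector space of real data whose Fourier transforms lie in $C_c^\infty(\{0<r<r_0\})$. Take the initial value $\delta U_0$, with $U_0\in\mathcal V$ and $\delta$ small. Put
\[
\mathbf J_{\omega'}=\int_0^\infty e^{-\ii\omega't}J\,dt\quad\text{for }\omega'\in\{0,\omega\},\qquad\mathbb S=\int_0^\infty\!\!\int\TT\,dx\,dt .
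\]
If $\mathbf J_0\ne0$ and $\mathbf J_\omega\ne0$, then \eqref{low} and \eqref{ren} give the claim for $V_1$, $V_2$ and $B$. By dominated convergence, $I_t\to\theta\cdot\mathbb S\theta$. So if $\tr\mathbb S\ne0$, then \eqref{rad} with $s_0=\frac32$ gives the claim for $A$.

On bounded time intervals, the solution divided by $\delta$ converges in $L^2$ to the linear solution with data $U_0$. Indeed $N_w=O(\delta^2)$, and the proof of Lemma \ref{small} gives $\cH_2=O(\delta^4)$. By that lemma and dominated convergence, $\delta^{-2}(\mathbf J_0,\mathbf J_\omega,\tr\mathbb S)$ tends to the same three quantities computed from the linear solution and the second order part of $\TT$. These limits are quadratic forms on $\mathcal V$. A product of nonzero polynomials is nonzero, so it suffices to show that none of the three forms vanishes identically.

For the trace, take zero density perturbations and solenoidal momenta, and use \eqref{trace}. For $\mathbf J_{\omega'}$ it suffices to test the complex bilinear extension of the form. Let $U$ and $U'$ be the complex linear solutions whose only nonzero initial amplitudes are $a_+=\chi(-\xi)$ and $b_+=\chi(\xi)$, respectively. Here $\chi$ is a real bump function. By Lemma \ref{spec},
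\[
\int_0^\infty e^{-\ii\omega't}\int(\varrho E'+\varrho'E)\,dx\,dt
=\frac1{(2\pi)^3}\int\frac{\frac\ii{4\omega}+O(r)}{\ii\omega'-\lambda^a_+-\lambda^b_+}\,\theta\,\chi(\xi)^2\,d\xi .
\]
This is nonzero if $\chi$ is concentrated near a sufficiently small $\xi_0\ne0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\varrho_{10}=\varrho_{20}=0$, and let $\delta$ be small. To excite only $B$, take
\[
\widehat m_{10}=-\widehat m_{20}=\ii\delta r^{s_0-\frac32}\theta\,1_\Omega .
\]
To excite only $V_i$, take $\widehat m_{i0}=\ii\delta r^{s_0-3/2}(\theta\times\mathbf e)1_\Omega$ with a unit vector $\mathbf e$, and let the other momentum vanish. These data are real and belong to $H^l\cap\Bs{s_0}$.

By \eqref{Prof} with $s=s_0$ and Lemma \ref{spec},
\[
\big\|\widehat U(\tau)-\tau^{\frac34-\frac{s_0}2}\Psi(\omega\tau,\sqrt\tau\,\cdot)\big\|=o(\tau^{-\frac{s_0}2}).
\]
Here $\Psi(\vartheta,\cdot)$ is a nonzero trigonometric polynomial in $\vartheta$ with coefficients in $L^2$, and its density components vanish. The terms of $\TT$ of order at least three are $o(\tau^{-s_0})$ in $L^1$. Since translations are continuous in $L^2$, it follows that
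\[
\widehat\TT(\tau,\xi)=\tau^{-s_0}\big(\mathbb S(\omega\tau)+o(1)\big)\qquad\text{as }\tau\to\infty\text{ and }\sqrt\tau\,\xi\to0 ,
\]
where $\mathbb S(\vartheta)$ is a matrix--valued trigonometric polynomial. By \eqref{trace}, its mean value $\bar{\mathbb S}$ has positive trace. In the integral $I_t$ we have $\sqrt\tau|\xi|\lesssim t^{-1/4}$, so this expansion applies.

If $s_0<1$, the substitution $\tau=\sqrt t\,y$ and the Riemann--Lebesgue lemma give
\[
t^{-\frac{1-s_0}2}I_t(\zeta)\longrightarrow\theta\cdot\bar{\mathbb S}\theta\int_0^Ke^{-\ii\sigma|\zeta|y}y^{-s_0}dy .
\]
As $K\to\infty$, the last integral tends to a nonzero multiple of $|\zeta|^{s_0-1}$, uniformly for $1\le|\zeta|\le2$. For a large fixed $K$, the first term in \eqref{rad} therefore dominates the second. Hence $\|A\|\gtrsim t^{-3/4-s_0/2}$.

If $s_0=1$, take $K=1$. Then $I_t/\log t\to\frac12\theta\cdot\bar{\mathbb S}\theta$, and \eqref{rad} gives $\|A\|\gtrsim t^{-5/4}\log t$. In both cases the matching upper bound is \eqref{aup}. The proof of Theorem \ref{main} is complete.
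\end{proof}

\section{Analytic tools}

The first lemma contains the Gagliardo--Nirenberg--Moser inequalities; see \cite[Chapter 13, \S3]{T}.

\begin{lemma}\label{moser}
If $n_1+n_2=n\ge1$, then
\[
\|\nabla^{n_1}G\,\nabla^{n_2}G'\|\lesssim\|G\|_{L^\infty}\|\nabla^nG'\|+\|\nabla^nG\|\,\|G'\|_{L^\infty}.
\]
If $F$ is smooth near a compact set containing the range of $G$, then $\|\nabla^nF(G)\|\le C\|\nabla^nG\|$, where $C$ depends on $F$, $n$ and that set.
\end{lemma}

\begin{lemma}\label{conv}
For functions on $\R^3_\xi$,
\[
\|G\|_{L^1}\lesssim\|rG\|^{\frac12}\|r^2G\|^{\frac12},\qquad\|(r^{-1}G)*G\|\lesssim\|r^{\frac14}G\|^2 .
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\|G\|_{L^1}\lesssim R^{1/2}\|rG\|+R^{-1/2}\|r^2G\|$ for every $R>0$, and we optimize in $R$. The second bound follows from Plancherel's theorem, H\"older's inequality, and the embeddings $\dot H^{5/4}\subset L^{12}$ and $\dot H^{1/4}\subset L^{12/5}$.
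\end{proof}

The last lemma is what allows $k$ to exceed the regularity $l$ in Section 3.

\begin{lemma}\label{tame}
Let $F$ be quadratic and $k\ge2$. If $Y\in H^l$ and $\|\nabla Y\|_{H^1}$ is small, then
\[
\tn{F(Y)}_k\le C_k\|\nabla Y\|_{H^1}\tn Y_k .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{conv}, $\|Y^L\|_{L^\infty}+\|Y^H\|_{L^\infty}\lesssim\|\nabla Y\|_{H^1}$. Write $F(Y)=F_1(Y)Y$ with $F_1(0)=0$. Then Lemma \ref{moser} gives
\[
\tn{F(Y^L)}_k\lesssim\|\nabla^kF(Y^L)\|\lesssim\|Y^L\|_{L^\infty}\|\nabla^kY^L\| .
\]
Next, $F(Y)-F(Y^L)=GY^H$ with $G=\int_0^1F'(Y^L+\tau Y^H)\,d\tau$. With $n=\min\{k,l\}$,
\[
\tn{GY^H}_k\lesssim\|GY^H\|_{H^n}\lesssim\|\nabla Y\|_{H^1}\|Y^H\|_{H^n}+\|\nabla^nY^L\|\,\|Y^H\|_{L^\infty}.
\]
The last term is at most $C\|\nabla Y\|\,\|Y^H\|_{H^2}$.
\end{proof}

\end{document}
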